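\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\d{{\partial}}
\def\dis{\displaystyle}
\def\le{\leqslant}
\def\ge{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\title[Explicit solutions by duality]{Explicit solutions for
replicator-mutator equations: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Alfaro and Carles for the
\emph{replicator-mutator} equation with linear fitness. The unknown
solution is integrated against a Gaussian solution run backward in time.
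This integral obeys a scalar linear differential equation, and solving it
gives the formulas and uniqueness at once. The argument uses neither the
Avron--Herbst formula nor a uniqueness theorem for the heat equation, and
assumes no sign or exponential decay of the solution. It also shows exactly
how long a solution exists.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is about the \emph{replicator-mutator} equation with linear
fitness,
\begin{equation}\label{eq}
\d_t u=\d_{xx}u+(x-\bar u(t))u,\quad t>0,\; x\in\R,
\end{equation}
in which the nonlocal coefficient is the first moment
\begin{equation}\label{mean}
\bar u(t):=\int_\R xu(t,x)\,dx.
\end{equation}
The function $u(t,\cdot)$ describes how fitness is distributed in an
asexual population. Mutations spread this distribution, and selection
favors the individuals that are fitter than average.

Tsimring, Levine and Kessler \cite{TLK96} proposed \eqref{eq} as a model
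for RNA viruses. Biktashev \cite{B14} found its Gaussian solutions and
studied compactly supported data. Alfaro and Carles
\cite[Theorem~2.1]{AC14} then expressed the solution in closed form for
arbitrary data, and deduced that its lifespan depends on the right tail of
the data. Our aim is a simpler proof of their theorem.

\medskip

We know of three routes to such formulas. In \cite{AC14}, a first change of
unknown removes $\bar u$. A second one, adapted from the Avron--Herbst
formula of quantum mechanics, leads to the heat equation, and a triple
integral is then evaluated. The second change multiplies the unknown by
$e^{-tx}$, which need not preserve integrability, so this route also relies
implicitly on a uniqueness theorem for the heat equation that allows growth
at infinity. The method of generating functions \cite{SY17,GHMR17,AV19},
developed for related models, turns the problem into a transport equation.
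It requires knowing beforehand that the solution has exponential moments.
Last, Bo and Liao \cite{BL20} recover the closed form from a Feynman--Kac
representation and Girsanov's theorem, and treat uniqueness separately, by
a propagator method.

\medskip

The proof below rests on one observation. Let
\begin{equation}\label{GE}
G(t,x):=\frac1{\sqrt{4\pi t}}e^{-x^2/(4t)},\qquad E(t,x):=G(t,x-t^2).
\end{equation}
Then $E$ solves \eqref{eq}, and so do its translates. If $u$ is any other
solution, integration by parts gives
\begin{multline*}
\frac d{ds}\int_\R E(t-s,y-x)u(s,y)\,dy\\
=\left(x+(t-s)^2-\bar u(s)\right)\int_\R E(t-s,y-x)u(s,y)\,dy.
\end{multline*}
At $s=0$ the integral involves only the initial data, and as $s\to t$ it
tends to $u(t,x)$. Thus $u(t,x)$ is found by solving a scalar linear
equation. Since the test function is Gaussian, the tails of $u$ cause no
difficulty.

Testing against a backward fundamental solution is a classical method, which
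goes back to Green and Holmgren; see \cite[Chapter~1]{F64}. The function $E$
appears in \cite{AC14}, as a limiting case of the Gaussians of \cite{B14}.
The elementary identities that we use to normalize the solution also occur
in \cite{B14,AC14,BL20}. Our contribution is to combine these ingredients,
so that the computation above replaces both changes of unknown and the
uniqueness theorem. No result of these works is assumed.

\medskip

In all that follows, the initial data satisfies
\begin{equation}\label{data}
u_0\ge0,\qquad \int_\R u_0(x)\,dx=1.
\end{equation}

Section~\ref{sec:results} contains the statements. The main one,
Theorem~\ref{th:explicit}, is proved in Section~\ref{sec:duality}.
Existence and lifespan are treated in Section~\ref{sec:cauchy}, and
Section~\ref{sec:summary} sums up. Appendix~\ref{sec:appendix} shows that
our notion of solution covers the weaker reading of the condition that
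$\bar u$ be finite.

\section{Main results}\label{sec:results}

The theorem of \cite{AC14} is stated for as long as $\bar u$ remains
finite. We make this precise as follows, in the spirit of \cite{AC17}.

\begin{definition}\label{def}
Let $0<\tau<\infty$. A \emph{solution on $[0,\tau]$} is a function
$u\in C([0,\tau];L^1(\R))$ such that $u(0)=u_0$,
$xu\in L^1((0,\tau)\times\R)$, and \eqref{eq} holds in the sense of
distributions on $(0,\tau)\times\R$.
\end{definition}

In particular $\bar u\in L^1(0,\tau)$. The solution may a priori change
sign, and $u_0$ need not have a first moment. For $t>0$ we set
\[
w(t,x):=\int_\R G(t,x-y)u_0(y)\,dy,\qquad
Z(t):=\int_\R e^{ty}u_0(y)\,dy\in(0,\infty],
\]
and $Z(0):=1$. Thus $w=e^{t\d_{xx}}u_0$ is the heat flow of $u_0$.

\begin{theorem}[Explicit formulas, \cite{AC14}]\label{th:explicit}
Let $u$ be a solution on $[0,\tau]$, and let $0<t\le\tau$. Then
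$u(t,\cdot)$ is a probability density, $Z(t)$ is finite, and
\begin{equation}\label{f1}
u(t,x)=\frac{e^{tx+t^3/3}w(t,x+t^2)}
{1+\dis\int_0^t\int_\R ze^{sz+s^3/3}w(s,z+s^2)\,dz\,ds}.
\end{equation}
In terms of the heat kernel, this reads
\begin{equation}\label{f2}
u(t,x)=\frac{e^{tx+t^3/3}\dis\int_\R G(t,x+t^2-y)u_0(y)\,dy}
{1+\dis\int_0^t\int_\R ze^{sz+s^3/3}\int_\R G(s,z+s^2-y)u_0(y)\,dy\,dz\,ds}.
\end{equation}
Moreover,
\begin{equation}\label{f3}
u(t,x)=\frac{e^{tx}\dis\int_\R G(t,x+t^2-y)u_0(y)\,dy}
{\dis\int_\R e^{ty}u_0(y)\,dy}.
\end{equation}
\end{theorem}

These equalities hold for almost every $x$. The right-hand sides are
continuous in $x$, and we identify $u(t,\cdot)$ with this continuous
representative.

\begin{corollary}[The mean fitness, \cite{AC14}]\label{cor}
For $0<t\le\tau$,
\begin{equation}\label{conv}
u(t,\cdot)=E(t,\cdot)*p_t,\qquad p_t(y):=\frac{e^{ty}u_0(y)}{Z(t)},
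\end{equation}
and
\begin{equation}\label{ubar}
\bar u(t)=t^2+\frac1{Z(t)}\int_\R ye^{ty}u_0(y)\,dy.
\end{equation}
The two sides of \eqref{ubar} are finite for $t<\tau$, and may equal
$+\infty$ for $t=\tau$.
\end{corollary}

The finiteness of $Z$ is also sufficient for existence. This gives the
three regimes described in \cite{AC14}.

\begin{theorem}[Lifespan]\label{th:lifespan}
There is a solution on $[0,\tau]$ if and only if $Z(\tau)<\infty$, and it
is unique. Let $T:=\sup\{t\ge0:\ Z(t)<\infty\}$.
\begin{itemize}
\item[$(i)$] When $T=\infty$, the solution is global, has mass one, and
satisfies $0\le u(t,x)\le(4\pi t)^{-1/2}$. The function $\bar u$ is
continuous on $(0,\infty)$.
\item[$(ii)$] When $0<T<\infty$, there is a solution on $[0,\tau]$ for
every $\tau<T$ and for no $\tau>T$. The right-hand side of \eqref{f3}
vanishes identically for $t>T$.
\item[$(iii)$] When $T=0$, there is no solution on any interval $[0,\tau]$.
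\end{itemize}
\end{theorem}

The vanishing in $(ii)$ is what \cite{AC14} calls extinction in finite time.

\section{Reduction to a scalar equation}\label{sec:duality}

\subsection{The accelerating Gaussian}

The function $E(t,\cdot)$ is the Gaussian probability density with mean
$t^2$ and variance $2t$. From $\d_tG=\d_{xx}G$ and $-2t\,\d_xG=xG$ we get
\begin{equation}\label{eqE}
\d_tE=\d_{xx}E-2t\,\d_xE=\d_{xx}E+(x-t^2)E.
\end{equation}
Also, $(a+t^2)^2-(a-t^2)^2=4at^2$ with $a=x-y$ gives
\begin{equation}\label{swap}
e^{tx}G(t,x+t^2-y)=e^{ty}E(t,x-y).
\end{equation}

\subsection{Bounded test functions}\label{subsec:test}

Let $u$ be a solution on $[0,\tau]$ and let $0<\sigma\le\tau$. Let
$\varphi$ be smooth on $[0,\sigma]\times\R$, with $\varphi$,
$\d_s\varphi$, $\d_y\varphi$ and $\d_{yy}\varphi$ bounded. Then
$s\mapsto\int\varphi u\,dy$ is absolutely continuous on $[0,\sigma]$, and
\begin{equation}\label{weak}
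\frac d{ds}\int_\R\varphi u\,dy
=\int_\R\big(\d_s\varphi+\d_{yy}\varphi+(y-\bar u(s))\varphi\big)u\,dy.
\end{equation}
Indeed, test \eqref{eq} against $\theta(s)\chi(y/R)\varphi(s,y)$, where
$\theta\in C_c^\infty(0,\sigma)$, and $\chi\in C_c^\infty(\R)$ equals $1$
near $0$. Both $u$ and $(y-\bar u)u$ are integrable on
$(0,\sigma)\times\R$, so we may let $R\to\infty$. This gives \eqref{weak}
in the sense of distributions. The claim follows, since
$\int\varphi u\,dy$ is continuous and the right-hand side of \eqref{weak}
is integrable in $s$.

\subsection{The formulas}\label{subsec:proof}

We apply \eqref{weak} to a Gaussian, and then to the constant $1$.

\begin{proof}[Proof of Theorem~\ref{th:explicit} and Corollary~\ref{cor}]
Put $A(t):=\exp\int_0^t\bar u(s)\,ds$.

\smallskip
\noindent\emph{The numerator.} Fix $t\in(0,\tau]$ and $x\in\R$. For
$0\le s<t$, let
\[
F(s,x):=\int_\R E(t-s,y-x)u(s,y)\,dy,\qquad\text{so that}\quad
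F(0,x)=w(t,x+t^2).
\]
By \eqref{eqE}, the function $\varphi(s,y)=E(t-s,y-x)$ satisfies
$\d_s\varphi+\d_{yy}\varphi+y\varphi=(x+(t-s)^2)\varphi$. Hence
\eqref{weak}, applied with any $\sigma<t$, becomes
\begin{equation}\label{ode}
\d_sF=\big(x+(t-s)^2-\bar u(s)\big)F.
\end{equation}
Therefore $F(s,x)\to e^{tx+t^3/3}w(t,x+t^2)/A(t)$ as $s\uparrow t$, for
every $x$. On the other hand, $F(s,\cdot)$ is the convolution of $u(s)$
with a probability density that concentrates at $0$, and $u(s)\to u(t)$ in
$L^1(\R)$. So $F(s,\cdot)\to u(t)$ in $L^1(\R)$. The two limits agree
almost everywhere:
\begin{equation}\label{key}
A(t)u(t,x)=e^{tx+t^3/3}w(t,x+t^2).
\end{equation}

\smallskip
\noindent\emph{The denominators.} Since $A'=A\bar u$, we have
\[
A(t)=1+\int_0^t\int_\R zA(s)u(s,z)\,dz\,ds.
\]
With \eqref{key}, this is \eqref{f1}, and thus \eqref{f2}. Next, the choice
$\varphi=1$ in \eqref{weak} shows that $m(s):=\int u(s,y)\,dy$ satisfies
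$m'=\bar u\,(1-m)$. As $m(0)=1$, we get $m\equiv1$. By \eqref{swap}, we can
write \eqref{key} as
\begin{equation}\label{key2}
A(t)u(t,x)=e^{t^3/3}\int_\R E(t,x-y)e^{ty}u_0(y)\,dy.
\end{equation}
Integrating in $x$ gives $A(t)=e^{t^3/3}Z(t)$, by Tonelli's theorem. So
$Z(t)$ is finite, \eqref{key} is \eqref{f3}, and \eqref{key2} is
\eqref{conv}.

Finally, \eqref{ubar} holds because means add under convolution. Here
$ye^{ty}$ is bounded for $y<0$, and is $O(e^{\tau y})$ for $y>0$ when
$t<\tau$.
\end{proof}

\begin{remark}
The proof explains each term of the numerator in \eqref{f1}. The Gaussian
solution started from the point $x$ has mean fitness $x+r^2$ at time $r$.
The argument $x+t^2$ of $w$ is the final value of this mean, and the
exponent $tx+t^3/3$ is its integral over $(0,t)$.
\end{remark}

\section{Existence and lifespan for the Cauchy problem}\label{sec:cauchy}

We now prove Theorem~\ref{th:lifespan}. Uniqueness and the necessity of
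$Z(\tau)<\infty$ are contained in Theorem~\ref{th:explicit}.

\subsection{Existence}

Assume $Z(\tau)<\infty$, and define $u$ by \eqref{conv} and $u(0)=u_0$.
We have $e^{ty}\le1+e^{\tau y}$ for $0\le t\le\tau$. Hence $Z$ is positive
and continuous on $[0,\tau]$, smooth on $(0,\tau)$, and $t\mapsto p_t$ is
continuous in $L^1(\R)$. The densities $E(t,\cdot)$ are continuous in
$L^1(\R)$ for $t>0$ and concentrate at $0$ as $t\to0$. Thus
$u\in C([0,\tau];L^1(\R))$.

Since $\int|x|E(t,x-y)\,dx\le|y|+t^2+\sqrt{2t}$ and
$\int_0^\tau|y|e^{ty}\,dt=|e^{\tau y}-1|$, we have
\begin{multline}\label{moment}
\int_0^\tau\int_\R\int_\R|x|E(t,x-y)e^{ty}u_0(y)\,dy\,dx\,dt\\
\le1+Z(\tau)+\int_0^\tau(t^2+\sqrt{2t})Z(t)\,dt<\infty.
\end{multline}
So $xu\in L^1((0,\tau)\times\R)$, and $\bar u=t^2+Z'/Z$ on $(0,\tau)$.

By \eqref{eqE}, the kernel $k=e^{ty}E(t,x-y)$ solves
$\d_tk=\d_{xx}k+(x-t^2)k$. The kernel and its derivatives in $(t,x)$ are
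bounded in $y$, locally uniformly for $t>0$ and $x\in\R$. Hence
$Zu=\int ku_0\,dy$ solves the same equation, that is
\[
\d_tu=\d_{xx}u+\Big(x-t^2-\frac{Z'(t)}{Z(t)}\Big)u
=\d_{xx}u+(x-\bar u(t))u.
\]

\subsection{The three regimes}

The function $Z$ is finite on $[0,T)$ and infinite on $(T,\infty)$, which
gives the statements on existence in $(i)$--$(iii)$. The other properties
in $(i)$ follow from \eqref{conv} and $\bar u=t^2+Z'/Z$. For $t>T$, the
numerator in \eqref{f3} is at most $e^{tx}(4\pi t)^{-1/2}$ and the
denominator is infinite, which completes $(ii)$.\qed

\section{Brief summary}\label{sec:summary}

The explicit solution of \eqref{eq} comes from two test functions. A
backward Gaussian determines $u(t,\cdot)$ up to a factor depending only on
time, and the constant $1$ determines that factor. Positivity, uniqueness
and the finiteness of $\int e^{ty}u_0(y)\,dy$ are all obtained as
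conclusions.

\appendix

\section{A weaker condition on the mean fitness}\label{sec:appendix}

Definition~\ref{def} asks that $xu$ be integrable in both variables. It is
enough that $\bar u$ be finite and locally integrable for positive times,
which one needs anyway to read $\bar uu$ as a distribution.

\begin{proposition}
Let $u\in C([0,\tau];L^1(\R))$ with $u(0)=u_0$. Suppose that the integral
\eqref{mean} converges for almost every $t$, that
$\bar u\in L^1_{\rm loc}((0,\tau])$, and that \eqref{eq} holds in the sense
of distributions. Then $u$ is a solution in the sense of
Definition~\ref{def}.
\end{proposition}

\begin{proof}
For $\varphi(s,y)=E(t-s,y-x)$, the product $y\varphi$ is bounded when $s$
stays in a compact subset of $(0,t)$. The cut-off argument of
Subsection~\ref{subsec:test} therefore still gives \eqref{ode} on $(0,t)$.
Now $F(\cdot,x)$ is continuous at $s=0$, and $F(0,x)>0$. Integrating
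\eqref{ode} over $(\varepsilon,s)$ shows that $\int_\varepsilon^s\bar u$
has a finite limit as $\varepsilon\to0$. With this improper integral, $A$
is positive and continuous on $[0,\tau]$, and \eqref{key} and \eqref{key2}
follow as before. Since $u(\tau)\in L^1(\R)$, \eqref{key2} gives
$Z(\tau)<\infty$. Then \eqref{key2} and \eqref{moment} give
$xu\in L^1((0,\tau)\times\R)$.
\end{proof}

\end{document}
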